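\documentclass[a4paper, 12pt, notitlepage]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{Prob}}
\newcommand{\Perc}{\mathbf{P}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sandpiles above the stationary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weight each recurrent sandpile in a large box of $\zed^d$ by $y$ raised to its
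number of grains, so that $y=1$ gives the stationary state. For every $d\ge2$
and $y>1$ we determine exactly how the infinite volume limit responds to added
sand: any $n$ grains, wherever they are placed, stabilize with probability
$y^{-n}$, and when they do the law of the sandpile is unchanged. We also prove
that these states converge to the stationary state as $y\downarrow1$. The
stationary sandpile is therefore the endpoint of a supercritical phase whose
order parameter equals $1-1/y$ in every dimension. The proofs use a
correspondence between the burning algorithm and percolation conditioned to be
connected.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stabilization of weighted sandpiles}
Fix $d\ge2$, and let $\eta:\zed^d\to\zed_{\ge0}$ count grains of sand. A site
holding $2d$ or more grains is \emph{unstable}, and it \emph{topples} by giving
one grain to each neighbor. Topple in any order which ignores no unstable site
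forever. Either each site topples finitely often, and $\eta$ \emph{stabilizes},
or every site topples infinitely often, and $\eta$ \emph{explodes}. The order
affects neither the outcome nor the final sandpile \cite{FMR}.

In the box $V=\{1,\dots,m\}^d$, with grains that leave the box discarded,
repeated addition of sand drives the system to the uniform measure on a set
$\sR$ of \emph{recurrent} sandpiles \cite{Dhar}. As $m\to\infty$ this measure
converges to the \emph{stationary state} $\mu_1$ \cite{AJ}. Bak, Tang and
Wiesenfeld \cite{BTW} called the stationary state self-organized critical,
because it behaves like a system at a phase transition although nothing has
been tuned. One would like to know which phase transition this is. The
traditional candidate is the onset of explosion in a Poisson sandpile as its
density is raised, but simulations put that onset at a different density
\cite{FLW}.

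We raise the density within the set of recurrent sandpiles instead. Write
$|\eta|$ for the number of grains, and for a \emph{fugacity} $y>0$ set
\begin{equation}
\mu_{m,y}(\eta)=\frac{y^{|\eta|}}{Z},\qquad \eta\in\sR,\qquad
Z=\sum_{\eta\in\sR}y^{|\eta|}.
\end{equation}
A \emph{state at fugacity $y$} is a weak limit point, as $m\to\infty$, of the
law of $\eta(x+\cdot)$, where $\eta$ has law $\mu_{m,y}$ and $x$ is an
independent uniform point of $V$. States exist by compactness, and they are
translation invariant laws of stable sandpiles on $\zed^d$. The only state at
fugacity $1$ is $\mu_1$, and for it the avalanche caused by one grain is almost
surely finite, by theorems of J\'arai and Redig \cite{JR} for $d\ge3$ and
Bou-Rabee \cite{BR} for $d=2$. Our main theorem treats every larger fugacity.

\begin{theorem}\label{main_theorem}
Let $d\ge2$ and $y>1$, and let the law of $\eta$ be a state at fugacity $y$.
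For every $f:\zed^d\to\zed_{\ge0}$ with $\sum_x f(x)=n<\infty$,
\begin{equation}
\Prob(\eta+f\text{ stabilizes})=y^{-n}.
\end{equation}
Conditioned on this event, the total number of topplings is almost surely
finite and the resulting sandpile has the same law as $\eta$.
\end{theorem}

In particular, one grain causes an explosion with probability exactly $1-1/y$.
Along any fixed sequence of addition sites, the time of the first explosion is
geometric with this parameter. Neither the dimension nor the positions of the
grains enter the formula.

There is a finite volume version which involves no subsequences.

\begin{theorem}\label{box_theorem}
Let $d\ge2$ and $y>1$. Add one grain at a uniform point of $V$ to a sample of
$\mu_{m,y}$, and let $K$ be the number of grains which leave $V$. For each
fixed $k$,
\begin{equation}
\lim_{m\to\infty}\Prob(K=0)=\frac1y,\qquad
\lim_{m\to\infty}\Prob(1\le K\le k)=0.
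\end{equation}
\end{theorem}

\subsection{The approach to the stationary state}
Let $B_r(x)$ be the closed $\ell^\infty$ ball of radius $r$ about $x$. The
\emph{radius} $R\in\zed_{\ge0}\cup\{\infty\}$ is the least $r$ such that adding
a grain at the origin topples no site outside $B_r(0)$.

\begin{theorem}\label{limit_theorem}
For each $y>1$ let $\mu_y$ be any state at fugacity $y$.
\begin{enumerate}
\item For $d\ge2$, $\mu_y\to\mu_1$ weakly as $y\downarrow1$.
\item For $d=2$ and every $A>0$ we have $\mu_y(r<R<\infty)\ll_{y,A}r^{-A}$,
while $\mu_y[R\,\one\{R<\infty\}]\to\infty$ as $y\downarrow1$.
\end{enumerate}
\end{theorem}

Thus the density of $\mu_y$ tends to the stationary density, which in the plane
is $17/8$ \cite{PPR, KW}. Seen from above, $y=1$ has the features of a
continuous phase transition: the probability of explosion vanishes linearly,
and in the plane the mean radius of a finite avalanche diverges.

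Our results leave two natural problems unsolved. They give no new bound on
avalanches at $y=1$ itself, where a power law upper bound on the radius in the
plane is still missing. We also expect that avalanches are finite for $y<1$,
but we have not proved this. For $y<1$ we show only that \emph{removing} a
grain is not a local operation; see \eqref{weight_identity} and the remark
after it.

\subsection{Cuts in random connected subgraphs}
Let $\Gamma$ be the graph obtained from $\zed^d$ by identifying all vertices
outside $V$ to a single \emph{sink} $s$ and discarding loops. For $y>1$ put
\begin{equation}
p=1-\frac1y,\qquad v=\frac{p}{1-p}=y-1,
\end{equation}
and let $\Perc$ be Bernoulli bond percolation on $\Gamma$. Let $\sC$ be the
event that the open subgraph is connected. For $W\subset V$ define the
\emph{weight of the cut}
\begin{equation}\label{omega_def}
\omega(W)=\frac{\Perc(\text{the open clusters are exactly $W$ and its
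complement})}{\Perc(\sC)},
\end{equation}
and set
\begin{equation}
\Omega_m(x,r)=\sum_{\substack{W\ni x\\ W\not\subset B_r(x)}}\omega(W),\qquad
\Omega(r)=\limsup_{m\to\infty}\frac1{m^d}\sum_{x\in V}\Omega_m(x,r).
\end{equation}
The main estimate behind the preceding theorems is that large cuts have small
weight, however small $p$ is.

\begin{theorem}\label{cut_theorem}
For $d\ge2$ and $y>1$, $\Omega(r)\to0$ as $r\to\infty$. If $d=2$ then
$\Omega(r)\ll_{y,A}r^{-A}$ for every $A>0$.
\end{theorem}

\subsection{Discussion of method}
Adding a grain at $x$ and stabilizing is a permutation $a_x$ of $\sR$. If the
avalanche stays away from the sink, then $a_x$ multiplies the weight
$y^{|\eta|}$ by $y$. The image has probability at most one, so such avalanches
have probability at most $1/y$. Equality holds in the limit precisely when
almost every sandpile is the \emph{output} of a local avalanche. The task is
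therefore to run avalanches backward and show that they stay local.

An avalanche is a sequence of waves. If it is large, consider the last wave
which is large. No sand is lost after that wave, so the sandpile which it
leaves behind has essentially the weight of the output. It is enough, then, to
bound the total weight of all sandpiles left behind by large waves.

This weight can be computed. The measure $\mu_{m,y}$ is the law of independent
heights $2d-1-h(z)$, with $h(z)$ geometric, conditioned to be recurrent. Since
the geometric law has no memory, the burning algorithm for such heights is the
exploration of a percolation cluster. Recurrence becomes connectivity, and the
weight of a wave $W$ becomes $\omega(W)$ up to a bounded factor.

To prove Theorem \ref{cut_theorem} we condition on the open edges which lie on
cycles. The other open edges then form a uniform spanning tree of a contracted
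graph, which bounds the total weight of cuts by an effective resistance. For
$d\ge3$ a large cluster soon grows a long straight segment, and from there the
resistance to the sink is small. For $d=2$ the resistance is unbounded, and we
pass to the dual forest. A large dual tree can be split in many ways, while
planarity limits the number of ways to merge large trees. Hence large dual
trees are rare.

\subsection{Historical review}
Tang and Bak \cite{TB} proposed to treat the mean height of a sandpile as a
tuning parameter, and Dickman, Mu\~noz, Vespignani and Zapperi \cite{DMVZ}
developed this into a general explanation of self-organized criticality. The
resulting density conjecture was contradicted numerically on $\zed^2$, and
disproved on several other graphs, by Fey, Levine and Wilson \cite{FLW}. Levine
\cite{Levine} recovered the stationary density on finite graphs by starting far
below threshold. For activated random walk on $\zed$ the conjecture is a
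theorem \cite{HJJ}.

Stabilization of random sandpiles on $\zed^d$ was studied in \cite{FR, FMR}.
Fey and Redig \cite{FR} called a measure metastable if it stabilizes but one
more grain may cause an explosion. In their terms, Theorem \ref{main_theorem}
says that every state with $y>1$ is metastable, and it computes the probability
of explosion. Our starting point was the paper of Hough, Jerison and Levine
\cite{HJL}, which uses quantities conserved by toppling to obstruct
stabilization, and which raises the question of adding one grain to the planar
stationary state. The conserved quantity used here is the number of grains.

Tail bounds at $y=1$ are proved in \cite{BHJ, Hutchcroft, BR}. J\'arai, Redig
and Saada \cite{JRS} approached $\mu_1$ from a subcritical direction, by adding
dissipation. We know of no earlier determination of the probability of
explosion for a family of states converging to $\mu_1$.

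Several of our tools are adapted from earlier work. Waves are due to
Ivashkevich, Ktitarev and Priezzhev \cite{IKP}, and bounding avalanches by
counting waves is the approach of \cite{JR, BHJ, BR}. Merino \cite{Merino}
identified $Z$ with a specialization of the Tutte polynomial; see also
\cite{CLB}. Lemma \ref{dictionary} is a probabilistic form of his theorem, and
its proof is an instance of the equivalence between threshold and cascade
models \cite{KKT}. Burning with a set held back comes from J\'arai and Werning
\cite{JW}. The exploration in Section \ref{transient_section} is modeled on
those of Morris \cite{Morris} and Lyons, Morris and Schramm \cite{LMS}. The
dual forest in Section \ref{planar_section} is the arboreal gas. Bauerschmidt,
Crawford, Helmuth and Swan \cite{BCHS} proved that its connection probabilities
decay like some power of the distance, and Halberstam and Hutchcroft \cite{HH}
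studied it by resampling trees on their vertex sets. We need a large power of
decay, in an averaged form, and prove this directly.

\subsection*{Organization}
Section \ref{background_section} collects standard facts. Section
\ref{percolation_section} relates burning to percolation and cuts to
resistances. Section \ref{stabilization_section} deduces Theorems
\ref{main_theorem} and \ref{box_theorem} from Theorem \ref{cut_theorem}, which
is proved in Section \ref{cut_section}. Section \ref{limit_section} proves
Theorem \ref{limit_theorem}.

\section{Background and conventions}\label{background_section}
We write $X\ll Y$ if $X\le CY$ for a constant $C$. Except in Section
\ref{limit_section}, constants may depend on $d$ and $y$. They never depend on
$m$ or $x$. Distances and diameters are in the $\ell^\infty$ norm. We put
$\bP=\Perc(\,\cdot\mid\sC)$, with expectation $\bE$, and write $H$ for the set
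of open edges.

\subsection{Burning and waves}
The following facts go back to Dhar \cite{Dhar}; see \cite{HLMPPW} for proofs.
Let $S$ be a set of sinks, either $\{s\}$ or $\{s,x\}$ with $x\in V$, and let
$\eta$ be stable on $V\setminus S$. In the \emph{burning algorithm} the sinks
are lit, and a vertex $z$ burns once the number of its edges to burnt vertices
exceeds
\begin{equation}
h(z)=2d-1-\eta(z).
\end{equation}
The sandpile is recurrent if and only if every vertex burns. We may also light
only one sink and \emph{hold} a set of vertices, forbidding them to burn. The
final burnt set does not depend on the order of burning.

Adding grains and stabilizing permutes the recurrent sandpiles. To \emph{fire}
a sink is to send one grain along each of its edges and stabilize. The vertices
which topple are those that burn when this sink alone is lit, and they topple
once. In a recurrent sandpile, firing all the sinks topples every vertex
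exactly once.

Write $\sR^x$ for the recurrent sandpiles with sinks $\{s,x\}$. Suppose
$\eta\in\sR$ and $\eta(x)=2d-1$, and add a grain at $x$. Topple $x$ once,
stabilize the other vertices, and repeat for as long as $x$ is unstable. The
sets $W_1,W_2,\dots$ toppled in these rounds are the \emph{waves}. Let
$\zeta_i$ be the restriction to $V\setminus\{x\}$ of the sandpile after $i$
waves. Then $\zeta_0\in\sR^x$, and $\zeta_i$ is obtained from $\zeta_{i-1}$ by
firing $x$, so $\zeta_i\in\sR^x$. The height at $x$ after a wave lies in
$\{0,\dots,2d\}$. Firing $s$ in $\zeta_i$ completes a firing of both sinks in
$\zeta_{i-1}$. Hence
\begin{equation}\label{wave_recovery}
\text{in $\zeta_i$, the fire from $s$ with $x$ held leaves exactly $W_i$
unburnt.}
\end{equation}

Waves on $\zed^d$ are defined in the same way. We also use the least action
principle \cite{FLP}: if toppling each site $z$ exactly $u(z)\ge0$ times,
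legally or not, leaves all heights below $2d$, then the true number of
topplings at $z$ is at most $u(z)$.

\subsection{Spanning trees and resistance}
A reference for this material is \cite{LP}. For a finite connected multigraph
$G$, let $\tau(G)$ count its spanning trees, and let $\Res_G$ denote effective
resistance with unit conductances. A \emph{split} of $G$ is a partition
$\{U,U'\}$ of its vertices into two connected sets, and its weight is
\begin{equation}
w(U,U')=\frac{\tau(U)\tau(U')}{\tau(G)}.
\end{equation}
If a unit current flows from $a$ to $b$ and the voltage $\phi$ vanishes at $b$,
then Kirchhoff's formula states that
\begin{equation}\label{kirchhoff}
\phi(z)=\sum_{a,z\in U,\ b\in U'}w(U,U').
\end{equation}
In particular, $\Res_G(a,b)$ is the total weight of splits separating $a$ from
$b$. It is also the factor by which $\tau$ is multiplied when $a$ and $b$ are
identified. Identifying vertices does not increase resistances, and deleting
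edges does not decrease them.

\section{Burning as percolation}\label{percolation_section}

\begin{lemma}\label{dictionary}
Let $S$ be $\{s\}$ or $\{s,x\}$, let $t\in S$, and let $Q$ be a set of vertices
with $t\notin Q$ and $S\setminus\{t\}\subset Q$. For a set $A$, let $\sR(A)$
consist of the sandpiles, recurrent for the sinks $S$, in which the fire from
$t$ with $Q$ held burns exactly $A$. Then
\begin{equation}
\sum_{\eta\in\sR(A)}y^{|\eta|}=\left(\frac{y^{2d-1}}{p}\right)^{|V\setminus S|}
\Perc\left(\begin{array}{c}\text{every vertex is joined to $S$, and}\\
\text{the cluster of $t$ in $\Gamma\setminus Q$ is $A$}\end{array}\right).
\end{equation}
In particular $Z=(y^{2d-1}/p)^{|V|}\,\Perc(\sC)$.
\end{lemma}

\begin{proof}
Let $h(z)$, for $z\in V\setminus S$, be independent with
$\Prob(h(z)=j)=p(1-p)^j$, and put $\eta=2d-1-h$. A given stable sandpile has
probability $(py^{1-2d})^{|V\setminus S|}y^{|\eta|}$. A vertex of negative
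height never burns, so all vertices burn exactly when $\eta$ is a recurrent
sandpile.

Run the fire from $t$ one edge at a time. At each step examine a new edge from
a burnt vertex to an unburnt vertex $z\notin Q$. Call it open, and burn $z$, if
it is the $(h(z)+1)$st edge examined into $z$, and otherwise call it closed.
When no such edge remains, release $Q$, light all of $S$, and continue. Given
the past, each examined edge is open with probability $p$. Giving the
unexamined edges independent states therefore produces a sample of $\Perc$. The
first phase burns the cluster of $t$ in $\Gamma\setminus Q$, and the two phases
together burn the vertices joined to $S$.
\end{proof}

The definitions of $\bP$ and $\omega$ make sense on any finite connected
multigraph with a marked vertex $s$. The \emph{cyclic part} $C(H)$ is the set
of edges of $H$ which lie on a cycle of $H$.

\begin{lemma}\label{cycle_lemma}
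Let $G$ be a finite connected multigraph with distinct vertices $x$ and $s$.
Under $\bP$, given $C(H)=C$, the edges $H\setminus C$ form a uniform spanning
tree of the contracted graph $G/C$. Moreover,
\begin{equation}\label{resistance_bound}
\sum_{W\ni x,\ W\not\ni s}\omega(W)\le\frac{\Res_G(x,s)}{v}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an edge set $C$ with $C(C)=C$. The subgraphs with cyclic part $C$ are
exactly the sets $C\cup F$ with $F$ a forest of $G/C$, and $C\cup F$ has as
many clusters as $F$. Its probability under $\Perc$ is proportional to
$v^{|C|+|F|}$. This proves the first claim. A forest with two trees has one
edge fewer than a spanning tree, so by \eqref{kirchhoff} the left side of
\eqref{resistance_bound} equals $v^{-1}\bE[\Res_{G/C(H)}(x,s)]$. Contraction
does not increase the resistance.
\end{proof}

\section{Stabilization on $\zed^d$}\label{stabilization_section}
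In this section we assume Theorem \ref{cut_theorem}. Suppose that
$B_{r+1}(x)\subset V$; for fixed $r$ this excludes a vanishing proportion of
points $x$. Let $\sF=\sF_{x,r}$ be the set of $\eta\in\sR$ for which adding a
grain at $x$ topples no site outside $B_r(x)$. On $\sF$ no grain is lost, so
$|a_x\eta|=|\eta|+1$. Since $a_x$ is injective, every function $\varphi$
satisfies
\begin{equation}\label{weight_identity}
\mu_{m,y}\big[\varphi(a_x\eta)\one_{\sF}\big]
=\frac1y\,\mu_{m,y}\big[\varphi\,\one_{a_x\sF}\big].
\end{equation}
This identity holds for all $y>0$. For $y<1$ it gives
$\mu_{m,y}(a_x\sF)\le y$ however large $r$ is, which is the sense in which
removing a grain is not local. For $y>1$ the opposite is true.

\begin{lemma}\label{removal_lemma}
For $y>1$, $\mu_{m,y}(\sR\setminus a_x\sF)\ll\Omega_m(x,r)$.
\end{lemma}

\begin{proof}
Let $\eta'=a_x\eta$ with $\eta\notin\sF$, and let $W_i$ be the last wave which
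is not contained in $B_r(x)$. Let $j\le 2d$ be the height at $x$ after this
wave. Later waves lose no grains, so $|\eta'|=|\zeta_i|+j$. The pair
$(\zeta_i,j)$ determines $\eta'$ by stabilization. By \eqref{wave_recovery} and
Lemma \ref{dictionary}, applied with $t=s$ and $Q=\{x\}$,
\begin{equation}
\mu_{m,y}(\sR\setminus a_x\sF)\ll
\sum_{\substack{W\ni x\\ W\not\subset B_r(x)}}\frac{\Perc(\sE_W)}{\Perc(\sC)}.
\end{equation}
Here $\sE_W$ is the event that $W$ and its complement are each connected by
open edges, and that all edges from $W\setminus\{x\}$ to the complement are
closed. It does not depend on the at most $2d$ edges from $x$ to the
complement. Closing these gives the event in \eqref{omega_def}, so each term is
at most $(1-p)^{-2d}\omega(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box_theorem}]
Since $a_x$ is a permutation and $|a_x\eta|=|\eta|+1-K$, the mean of $y^{1-K}$
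is $1$. That is,
\begin{equation}
\Prob(K=0)+\sum_{k\ge1}y^{-k}\,\Prob(K=k)=\frac1y.
\end{equation}
On $\sF$ we have $K=0$. By \eqref{weight_identity} with $\varphi=1$ and Lemma
\ref{removal_lemma}, $\liminf_m\Prob(K=0)\ge1/y-O(\Omega(r))$. Let
$r\to\infty$.
\end{proof}

The next lemma shows that there is nothing between a finite avalanche and an
explosion.

\begin{lemma}\label{explosion_lemma}
Let $\mu$ be a state at fugacity $y>1$. For $\mu$-almost every $\eta$ with
$R=\infty$, adding a grain at the origin causes an explosion.
\end{lemma}

\begin{proof}
If there are infinitely many finite waves, then the origin topples infinitely
often. Otherwise there is a first infinite wave. Suppose that it contains every
site, and that the sandpile just before it stabilizes, with $u(z)$ topplings at
$z$. Then $u\ge1$, and $u-1$ gives the same final heights, contrary to the
least action principle. So it is enough to fix $z$ and $r_0$, and to show that
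almost surely there is no infinite wave which misses $z$ and is preceded only
by waves contained in $B_{r_0}(0)$.

For $r>r_0$ with $z\in B_r(0)$, such a wave implies the following event
$\sA_r$, which depends on finitely many heights. After some number of waves
contained in $B_{r_0}(0)$ the origin is unstable, and the fire from the origin,
with the exterior of $B_r(0)$ held, reaches distance $r$ but does not burn $z$.

Consider the translate of $\sA_r$ by $x$ in the box. To a sandpile $\eta$ in
this event associate the $\zeta\in\sR^x$ present just before the wave in
question. Then $|\zeta|=|\eta|+1-2d$, and $\zeta$ determines $a_x\eta$ and
hence $\eta$. Apply Lemma \ref{dictionary} with $t=x$ and with $Q$ the
complement of $B_r(x)$ in $\Gamma$. If every vertex is joined to $x$ or $s$,
then there are one or two clusters. Separating these cases, the translated
event has probability
\begin{equation}\label{two_terms}
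\ll\ \Omega_m(x,r-1)+\bP\big(x\text{ is not joined to }x+z
\text{ inside }B_r(x)\big).
\end{equation}

Pass to a subsequence of the one defining $\mu$ along which $\bP$, seen from a
uniform point, also converges. The limit is a translation invariant percolation
on $\zed^d$ all of whose clusters are infinite. Because $\sC$ is an increasing
event, each edge is open with conditional probability at least $p$ given the
other edges. An invariant percolation with this property has at most one
infinite cluster almost surely \cite{BK, GKN}, so the limit is connected.
Average \eqref{two_terms} over $x$, and let $m\to\infty$ and then
$r\to\infty$. Both terms tend to zero, and so $\mu(\sA_r)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Let $\mu$ be the law of $\eta$, and let $\varphi$ be a function of finitely
many heights. Apply \eqref{weight_identity} to the translate of $\varphi$ by
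$x$. The integrand on the left depends only on heights within a fixed distance
of $x$. Averaging over $x$, passing to the limit and using Lemma
\ref{removal_lemma}, we obtain
\begin{equation}\label{local_identity}
\left|\mu\big[\varphi(a_0\eta)\one\{R\le r\}\big]-\frac1y\,\mu[\varphi]\right|
\ll\|\varphi\|_\infty\,\Omega(r),
\end{equation}
where $a_0\eta$ is the result of adding a grain at the origin and stabilizing.
Let $r\to\infty$. It follows that $\mu(R<\infty)=1/y$, and that given
$R<\infty$ the sandpile $a_0\eta$ has law $\mu$. By Lemma
\ref{explosion_lemma}, the remaining avalanches are explosions. By translation
invariance the same holds for a grain added at any site.

Now add the grains of $f$ one at a time. Given that the earlier avalanches were
finite, the current sandpile has law $\mu$. The next avalanche is therefore
finite with probability $1/y$, and otherwise is an explosion, in which case
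$\eta+f$ explodes.
\end{proof}

\section{Cut estimates}\label{cut_section}
This section proves Theorem \ref{cut_theorem}.

\subsection{Dimension three and higher}\label{transient_section}
Let $\sD$ be the event that every vertex is joined to $x$ or to $s$, and put
$\bQ=\Perc(\,\cdot\mid\sD)$. Let $W_x$ be the cluster of $x$. For $W\ni x$ not
containing $s$,
\begin{equation}\label{Q_omega}
\bQ(W_x=W)=\omega(W)\,\bQ(s\in W_x).
\end{equation}
Since $\zed^d$ is transient, $\Res_\Gamma(x,s)\ll1$. Summing \eqref{Q_omega}
and using \eqref{resistance_bound} gives $\bQ(s\in W_x)\gg1$. Hence
\begin{equation}\label{Omega_Q}
\Omega_m(x,r)\ll\bQ\big(s\notin W_x,\ W_x\not\subset B_r(x)\big).
\end{equation}

We use two properties of $\bQ$. First, $\sD$ is increasing, so each edge is
open with conditional probability at least $p$, whatever is known about the
others. Second, suppose that some edges have been revealed, and that the open
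ones among them form a connected set containing $x$ and not $s$. Contract the
open ones and delete the closed ones, obtaining a graph $\Gamma'$. The
remaining edges have the law $\bQ$ associated to $\Gamma'$. By
\eqref{resistance_bound} and \eqref{Q_omega} on $\Gamma'$,
\begin{equation}\label{conditional_bound}
\bQ(s\notin W_x\mid\text{revealed edges})\le\frac{\Res_{\Gamma'}(x,s)}{v}.
\end{equation}

The half-space $\{z\in\zed^d:z_1\ge0\}$ is transient, so it carries a unit flow
of finite energy from the origin to infinity. Let $\varepsilon(k)$ be the
energy of the average of its translates by $0,e_1,\dots,(k-1)e_1$. This average
is a unit flow in the half-space from a segment of $k$ points. Translates of a
square summable function tend weakly to zero, so $\varepsilon(k)\to0$.

Fix $k$, and explore $W_x$ in stages $n=1,\dots,\lfloor r/k\rfloor$. At stage
$n$, reveal the cluster of $x$ inside $B_{nk}(x)\cap V$, examining only edges
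of that set which meet the cluster. If it contains no vertex at distance $nk$
from $x$, stop. Otherwise choose such a vertex $z$, and a coordinate direction
$e$ pointing out of the ball at $z$. Reveal the edges of the path
$z,z+e,\dots,z+ke$ in order, until one is closed or $s$ is reached. These edges
are new, since all earlier ones lie in $B_{nk}(x)$. The stage \emph{succeeds}
if no closed edge is found on the path, and we stop at the first success.

Each stage which reaches distance $nk$ succeeds with conditional probability
at least $p^k$. After a success, either $s\in W_x$, or the segment
$z+e,\dots,z+ke$ has been contracted into $x$. In the second case no other edge
of the half-space $\{z':(z'-z)\cdot e\ge1\}$ has been revealed. The flow above,
stopped on leaving $V$, then shows that $\Res_{\Gamma'}(x,s)\le\varepsilon(k)$.

If $s\notin W_x$ and $W_x\not\subset B_r(x)$, then every stage performed
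reaches its distance $nk$. So either all stages fail, or one succeeds and yet
$s\notin W_x$. By \eqref{Omega_Q} and \eqref{conditional_bound},
\begin{equation}
\Omega_m(x,r)\ll(1-p^k)^{\lfloor r/k\rfloor}+\frac{\varepsilon(k)}{v}.
\end{equation}
Letting $r\to\infty$ and then $k\to\infty$ proves Theorem \ref{cut_theorem} for
$d\ge3$.

\subsection{The plane}\label{planar_section}
The planar dual of $\Gamma$ is a square grid with $(m+1)^2$ vertices. The graph
$H$ is connected exactly when the duals of the closed edges form a forest of
this grid. Under $\bP$ a forest has probability proportional to $v$ raised to
its number of trees, isolated vertices included. Let $\pi$ be the partition of
the grid into the vertex sets of the trees. We call these sets \emph{blocks},
and regard each as an induced subgraph of the grid. Then
\begin{equation}\label{partition_law}
\bP(\pi)\ \propto\ \prod_{T\in\pi}v\,\tau(T).
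\end{equation}
In particular, replacing a block by the two parts of a split $\{U,U'\}$
multiplies the probability by $v\,w(U,U')$.

We first show that dense blocks are very rare.

\begin{lemma}\label{dense_lemma}
For each $\epsilon>0$ there is $c=c(\epsilon,y)>0$ such that, for every square
of $(D+1)^2$ grid points,
\begin{equation}
\bP\big(\text{some block has at least $\epsilon D^2$ points in the square}\big)
\ll_\epsilon e^{-cD^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ have pairwise distances at least $\ell\ge2$, and suppose
that they lie in one block $T$. Divide $T$ into $k$ connected parts, each
containing one of the points. The sum over all such divisions of the ratio of
the new probability to the old is
\begin{equation}
v^{k-1}\,\frac{\tau(T/\{x_1,\dots,x_k\})}{\tau(T)}
=v^{k-1}\prod_{i=2}^k\Res_T\big(x_i,\{x_1,\dots,x_{i-1}\}\big).
\end{equation}
For $0\le j<\ell$, the $8j+4$ edges leaving $B_j(x_i)$ separate $x_i$ from the
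other points. By the Nash-Williams inequality, each resistance is at least
$\frac18\log\ell$. The new partition determines the old one, and so
\begin{equation}
\bP(x_1,\dots,x_k\text{ lie in one block})\le\lambda^{-(k-1)},\qquad
\lambda=\frac v8\log\ell.
\end{equation}

Choose $\ell$ so that $\lambda\ge8e/\epsilon$. We may assume $D>\ell$. Each of
the $\ell^2$ residue classes modulo $\ell$ has at most $4D^2/\ell^2$ points in
the square. A block with $\epsilon D^2$ points in the square has at least
$k=\lceil\epsilon D^2/\ell^2\rceil$ of them in one class. By a union bound, the
probability is at most
$\ell^2(4e/\epsilon)^k\lambda^{-(k-1)}\le\ell^2\lambda\,2^{-k}$.
\end{proof}

Blocks which are not dense can be split into two large parts with high weight.

\begin{lemma}\label{split_lemma}
Let $T$ be a connected subset of the grid, of diameter $D\ge8$. The splits of
$T$ in which both parts have diameter at least $D/4$ have total weight
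\begin{equation}
\sigma(T)\ge\frac{D^2}{16|T|}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may choose $a,b\in T$ with $a_1-b_1=D$. Let $\phi$ be the
voltage of the unit current from $a$ to $b$ in $T$, and put
\begin{equation}
M=\{z\in T:\ b_1+D/4\le z_1\le a_1-D/4\}.
\end{equation}
For $z,z'\in M$, \eqref{kirchhoff} shows that $\phi(z)-\phi(z')$ is at most the
weight of the splits with $a,z\in U$ and $b,z'\in U'$. Both parts of such a
split have diameter at least $D/4$. Therefore $\osc_M\phi\le\sigma(T)$.

The edges crossing any intermediate voltage level carry total current $1$.
Integrating over the levels taken on $M$ gives
\begin{equation}
\sum_{e\subset M}|\nabla\phi(e)|^2\le\osc_M\phi.
\end{equation}
There are at least $D/2-2\ge D/4$ gaps between consecutive columns of $M$, and
the net current across each is $1$. As $T$ has at most $|T|$ horizontal edges,
Cauchy--Schwarz bounds the left side below by $(D/4)^2/|T|$.
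\end{proof}

\begin{proposition}\label{block_proposition}
Let $N(\rho)$ be the expected number of blocks of diameter at least $\rho$.
For every $A>0$ and $\rho\ge1$, $N(\rho)\ll_A m^2\rho^{-A}$.
\end{proposition}

\begin{proof}
Let $\rho\ge8$. Splitting a block $T$ of diameter at least $\rho$, in one of
the ways counted by $\sigma(T)$, produces a partition together with a pair of
adjacent blocks of diameter at least $\rho/4$. The original partition and split
can be recovered from these. The adjacency graph of the blocks is planar, so
among any $n$ blocks there are at most $3n$ adjacent pairs. By
\eqref{partition_law},
\begin{equation}\label{planar_inequality}
v\,\bE\sum_{T\in\pi,\ \diam T\ge\rho}\sigma(T)\le3N(\rho/4).
\end{equation}

Call a block $T$ \emph{thin} if $|T|\le\epsilon(\diam T)^2$. By Lemma
\ref{split_lemma}, a thin block of diameter at least $\rho$ has
$\sigma(T)\ge1/(16\epsilon)$. So by \eqref{planar_inequality}, thin blocks
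contribute at most $(48\epsilon/v)N(\rho/4)$ to $N(\rho)$. Any other block, of
diameter $D$ say, lies in one of at most $(m+1)^2$ squares of $(D+1)^2$ points,
and each square holds at most $4/\epsilon$ such blocks. Lemma
\ref{dense_lemma}, summed over $D\ge\rho$, now gives
\begin{equation}
N(\rho)\le\frac{48\epsilon}{v}\,N(\rho/4)
+O_\epsilon\big(m^2e^{-c\rho^2}\big).
\end{equation}
Choose $\epsilon$ so that $48\epsilon/v=4^{-A-1}$. The finite quantity
$\Sigma=\sup_{\rho\ge1}\rho^AN(\rho)$ then satisfies
$\Sigma\le\Sigma/4+O_A(m^2)$, where for $\rho<8$ we use $N(\rho)\le(m+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cut_theorem} for $d=2$]
For each $W$ with $\omega(W)>0$, fix an edge $e_W$ leaving $W$. Opening this
edge shows that
\begin{equation}
\omega(W)=\frac1v\,\bP(e_W\text{ is a bridge of $H$ which cuts off }W).
\end{equation}
On this event, the duals of the edges leaving $W$ form a cycle around $W$, and
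all but one of them belong to the dual forest. The cycle therefore lies in a
single block $T$, with $\diam T>\diam W$ and $|W|\le(\diam T)^2$. For a given
$H$, different sets $W$ correspond to different bridges, and at most $2|T|$
dual edges have both ends in $T$. Hence
\begin{align}
\sum_{x\in V}\Omega_m(x,r)&\le\sum_{\diam W>r}|W|\,\omega(W)\\
\notag&\le\frac2v\,\bE\sum_{T\in\pi,\ \diam T>r}(\diam T+1)^4
\ \ll_A\ m^2r^{-A},
\end{align}
by Proposition \ref{block_proposition} with exponent $A+5$.
\end{proof}

\section{Proof of Theorem \ref{limit_theorem}}\label{limit_section}
Let $E$ be the edge set of $\Gamma$, and let $\mathcal T$ be a uniform spanning
tree of $\Gamma$.

\begin{lemma}\label{coupling_lemma}
A sample $H$ of $\bP$ can be coupled with $\mathcal T$ so that the expected
size of their symmetric difference is at most $2v|E|$.
\end{lemma}

\begin{proof}
Adding an edge $e$ is a bijection from the connected subgraphs without $e$ to
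those in which $e$ lies on a cycle. Thus
$\bP(e\in C(H))=v\,\bP(e\notin H)\le v$. Given $C=C(H)$, the set $H\setminus C$
is a uniform spanning tree of $\Gamma/C$ by Lemma \ref{cycle_lemma}. By a
theorem of Feder and Mihail \cite{FM} (see \cite[Chapter 10]{LP}), such a tree
can be coupled to be a subset of $\mathcal T$. It has at least
$|\mathcal T|-|C|$ edges. So $H\setminus\mathcal T$ and $\mathcal T\setminus H$
each have at most $|C|$ elements.
\end{proof}

\begin{proof}[Proof of part (1)]
Let $\varphi$ depend on the heights in a finite set $Q$, and write $Q_x=x+Q$.
Let $W$ be the set left unburnt by the fire from $s$ with $Q_x$ held. A
sandpile is recurrent with $W=W_0$ exactly when three conditions hold: the
complement of $W_0$ burns with $W_0$ held, no vertex of $W_0\setminus Q_x$ can
then burn, and all of $W_0$ burns on release. The first condition involves only
heights outside $W_0$, and the other two only heights in $W_0$. So, for $W_0$
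not adjacent to $s$, the conditional mean of the translate of $\varphi$ given
$W=W_0$ depends only on $W_0-x$ and $y$, and it is continuous in $y$.

By Lemma \ref{dictionary}, $W$ has the law of $W(H)$, the set of vertices all
of whose open paths to $s$ meet $Q_x$. Letting $y\downarrow1$ in a fixed box
shows that, at $y=1$, it has the law of $W(\mathcal T)$.

Seen from a uniform point $x$, the tree $\mathcal T$ converges to the wired
uniform spanning forest of $\zed^d$, whose trees have one end
\cite{Pemantle, BLPS}. Given $\epsilon>0$, there is therefore an $r$ such that
$W(\mathcal T)\subset B_r(x)$ with probability at least $1-\epsilon$ for all
large $m$. By Lemma \ref{coupling_lemma}, $H$ and $\mathcal T$ agree on all
edges meeting $B_r(x)$ except with probability $O_d(vr^d)$.

When both events hold, $W(H)=W(\mathcal T)$. Indeed, for $q\in Q_x$ let $P_q$
be the set of vertices whose path to $s$ in $\mathcal T$ contains $q$. In both
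graphs exactly one edge leaves $P_q$, and it is incident to $q$. Every path
from $P_q$ to $s$ thus meets $q$, and no simple path from outside $P_q$ to $s$
does. So both sets equal $\bigcup_qP_q$.

Only finitely many values of $W-x$ are contained in $B_r(0)$. Letting
$m\to\infty$ and then $y\downarrow1$ gives
$\limsup|\mu_y[\varphi]-\mu_1[\varphi]|\le2\epsilon\|\varphi\|_\infty$, and
$\epsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of part (2)]
By Theorem \ref{main_theorem} and \eqref{local_identity} with $\varphi=1$,
\begin{equation}
\mu_y(r<R<\infty)=\frac1y-\mu_y(R\le r)\ll_y\Omega(r),
\end{equation}
and the first claim follows from Theorem \ref{cut_theorem}.

At $y=1$ we have $R<\infty$ almost surely \cite[Theorem 1.1]{BR}, and
$\mu_1(R\ge r)\ge r^{-3/4+o(1)}$ \cite[Theorem 1.2]{BHJ}. Hence
$\sum_rr\,\mu_1(R=r)=\infty$. Each event $\{R=r\}$ depends on finitely many
heights, so part (1) and Fatou's lemma give the second claim.
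\end{proof}

\end{document}
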